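# Exact tricritical behavior of the interacting domain-wall model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the transition out of the wall-free phase of the interacting domain-wall model of Noh and Kim, for every value of the contact weight $y$. The Pokrovsky–Talapov law holds, with its free-fermion amplitude, on the whole interval $0<y<3/2$. At $y=3/2$ it fails: the wall density is $q\sim[4\nu\log(1/\nu)/(\sqrt3\pi)]^{1/2}$, where $\nu$ is the excess chemical potential. For every $y>3/2$ the transition is of first order. As $\delta=y-3/2\downarrow0$, it occurs at $\nu\sim-(\sqrt3/2\pi)\,\delta^2\log(1/\delta)$, which differs from the two-domain-wall approximation by an unbounded factor. We also prove that the $q=2/3$ commensurate phase exists for $y<1/9$.

## I. Introduction

Ground states of the antiferromagnetic Ising model on the triangular lattice can be drawn as lozenge tilings, or as families of directed domain walls that never meet [1]. With nearest-neighbor couplings alone, the walls are free fermions. Their density $q$ vanishes below a critical chemical potential and grows as a square root above it. This is the Pokrovsky–Talapov (PT) law of the commensurate–incommensurate (C-IC) transition [2].

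Next-nearest-neighbor couplings make the walls interact. If only walls of one inclination interact, the Bethe Ansatz still applies [3]. In the interacting domain-wall (IDW) model of Noh and Kim [4], every pair of adjacent parallel segments has weight $y$, and the Bethe Ansatz fails for three walls.

The main result of Ref. [4] is a phase diagram based on strips of width up to 18 and on the two-wall problem. It shows a $q=2/3$ C phase for $y<0.252$, a PT transition for $y\le3/2$, and a first-order transition for $y>3/2$. The position and the density jump of the last transition were approximated by

$$\mu_0\approx-\log\Big(y+\frac1{4(y-1)}\Big),\qquad q_0\approx1-\frac1{4(y-1)^2}.$$

Attracting steps on crystal surfaces were later treated by the renormalization group, which shows that three-step interactions are marginal [5]. For dilute bosons in one dimension, perturbation theory gives a three-body energy that is inversely proportional to a logarithm of the density [6]. Such a repulsion is predicted to stabilize a liquid against pair attraction [7]. The corresponding cubic–quintic functional has been derived rigorously in a mean-field limit [8], and the energy of the dilute gas with pair repulsion is treated rigorously in Ref. [9].

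The closest rigorous work is that of Giuliani, Mastropietro, Renzi and Toninelli [10]. They prove the PT law for honeycomb dimers with a sufficiently weak plaquette interaction, and note that their multiscale method adapts to other weak local interactions. They also control the scaling limit, which we do not consider.

Here we treat the IDW model without assuming weak coupling. We prove the PT law on its entire range of validity, $y<3/2$, and prove that the transition is of first order for all $y>3/2$. At the tricritical point between them we obtain the leading singular free energy with exact constants. The result corrects Ref. [4] at $y=3/2$ and shows that both approximations above fail as $y\downarrow3/2$.

Section II defines the model, states the results and treats the $q=2/3$ phase. Section III establishes the first-order transition. In Sec. IV we bound the transfer matrix in terms of blocks of walls and deduce the PT law. The tricritical region is analyzed in Sec. V, and Sec. VI discusses what remains open. Two technical estimates are derived in the Appendix.

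## II. The model and its phases

A row contains $Q$ walls at positions $x_1<\dots<x_Q$ on a ring of $N$ sites. Between successive rows each wall makes a step $\xi_i=\pm\frac12$, so the gap $d_i=x_{i+1}-x_i$ becomes $d_i'=d_i+\xi_{i+1}-\xi_i$. A gap carries the factor $0$ if $d_i'=0$, the factor $y>0$ if $d_i=d_i'=1$, and the factor $1$ otherwise. The weight $w(d,\xi)$ of the move is the product of these factors. Each step also has fugacity $e^\mu$. We put

$$\delta=y-\tfrac32,\qquad \nu=\mu+\log2 .$$

The normalized transfer matrix

$$K(d,d')=2^{-Q}\sum_{\xi:\,d\to d'}w(d,\xi)\tag{1}$$

is symmetric, because the *reversal* $(d,\xi)\to(d',-\xi)$ preserves $w$. Let $\lambda_{N,Q}$ be its largest eigenvalue. The canonical partition function grows by the factor $2^Q\lambda_{N,Q}$ per row, so the pressure is

$$p=\lim_{N\to\infty}\frac1N\max_Q\,(\nu Q+\log\lambda_{N,Q}).\tag{2}$$

It is convex in $\nu$. The density is $q=\partial p/\partial\nu$, where either one-sided derivative may be taken. We prove four statements.

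**(A)** *For $y\le3/2$, $p=0$ if and only if $\nu\le0$. For $y<3/2$ and $0<\nu\le c\delta^2$,*

$$p=\frac{4\sqrt2}{3\pi}\,\nu^{3/2}\Big[1+O\big((\nu/\delta^2)^{1/6}\big)\Big].\tag{3}$$

*Both $c>0$ and the implied constant are absolute. In particular, $q\sim\sqrt{8\nu}/\pi$ as $\nu\downarrow0$.*

**(B)** *For $y>3/2$ there is a number $\nu_0=\mu_0+\log2$ such that $p=0$ if and only if $\nu\le\nu_0$. At $\nu_0$ the density jumps from $0$ to a value $q_0$, and*

$$\mu_0<-\log\Big(y+\frac1{4(y-1)}\Big),\qquad q_0\ge\frac{2y-3}{4y-4}.\tag{4}$$

**(C)** *Fix $a\in\mathbb R$ and $b\ge0$, and let $\epsilon\downarrow0$ with*

$$\Lambda=\log(1/\epsilon),\qquad\nu=a\epsilon^2/\Lambda,\qquad\delta=b\epsilon/\Lambda.\tag{5}$$

*Then*

$$\frac{\Lambda}{\epsilon^3}\,p\;\longrightarrow\;\max_{\rho\ge0}\Big[a\rho+\frac b2\rho^2-\kappa\rho^3\Big],\qquad\kappa=\frac{\pi}{8\sqrt3}.\tag{6}$$

*If $a<a_0=-b^2/(16\kappa)$, then $p=0$ for all small $\epsilon$. Moreover, $q_0/\delta\to\infty$ as $\delta\downarrow0$.*

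By convexity, $q/\epsilon$ converges to the maximizer in Eq. (6) whenever $a\neq a_0$. Taking $b=0$ gives

$$q\sim\Big[\frac4{\sqrt3\,\pi}\,\nu\log\frac1\nu\Big]^{1/2}\qquad(y=\tfrac32,\ \nu\downarrow0).\tag{7}$$

For $b=1$ the maximizer jumps from $0$ to $1/(4\kappa)$ at $a_0$. As $\delta\downarrow0$, the density therefore rises from $0$ to $(1+o(1))q_*$ within a distance $o(|\nu_0|)$ of $\nu_0$, where

$$\nu_0\sim-\frac{\sqrt3}{2\pi}\,\delta^2\log\frac1\delta,\qquad q_*=\frac{2\sqrt3}{\pi}\,\delta\log\frac1\delta.\tag{8}$$

**(D)** *Let $s_0=\lim_{H\to\infty}(3H)^{-1}\log(4^H\lambda_{3H,2H})$. If $y<1/9$, then $q=2/3$ throughout the interval*

$$3s_0+3\log3<\mu<3s_0-3\log(3y).\tag{9}$$

The proofs also use $Q$ walls on the infinite line. Equation (1) then defines an operator $K_Q$ on square-summable functions of $Q-1$ gaps. Write $\lambda_Q$ for its norm, and $\lambda_Q(L)$ for the norm of its restriction to $D=\sum d_i\le L$. Comparing matrix elements gives

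$$\lambda_Q(N-2)\le\lambda_{N,Q}\le\max(1,y)\,\lambda_Q(N-1).\tag{10}$$

Two groups of walls can be joined as follows. Let $\psi$ and $\psi'$ be real states of $Q$ and $Q'$ walls, and let $\phi$ be a function of the gap between the groups. Then $\Psi=\psi\otimes\phi\otimes\psi'$ satisfies

$$(\Psi,K_{Q+Q'}\Psi)=(\psi,K_Q\psi)\,(\phi,K_2\phi)\,(\psi',K_{Q'}\psi').\tag{11}$$

Indeed, by reversal, each sign of the step of the last wall contributes exactly half of $(\psi,K_Q\psi)$. The same holds for the first wall of the second group. The remaining sum over these two steps and the gap between them is $(\phi,K_2\phi)$.

Choosing $\phi$ concentrated at $d=2$ shows that $\alpha(Q,N)=\log[\lambda_Q(N-2)/2]$ is superadditive in $(Q,N)$. Fekete's lemma and Eq. (10) then give the existence of $p$. They also give the existence of $s_0$, since $\alpha(2H,3H+1)\le\alpha(2H+4,3H+6)-\alpha(4,5)$.

We now prove (D) by a Peierls argument. Suppose that each row has $H=N-Q\ge1$ vacancies. Vacancies in successive rows interlace, so they form a diagonal square lattice. If $\gamma_e+1$ wall segments lie between the two ends of an edge $e$ of this lattice, these segments are adjacent and parallel. Their weight is

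$$y^{\max(\gamma_e,0)}=y^{(\gamma_e+|\gamma_e|)/2},\qquad\gamma_e\ge-1 .$$

Regard $\gamma_e$ as an upward flow across $e$. The horizontal length of $e$ is $\gamma_e+\frac32$, so the flow is conserved at each face. Its total flux through a row is $j=Q-2H$. Conversely, every conserved integer flow with $\gamma_e\ge-1$ determines a wall configuration up to translation.

On a cylinder of $M$ rows, such a flow contains $|j|$ self-avoiding unit currents that join the two ends and follow the direction of the flow. Removing them reduces each $|\gamma_e|$ without reversing its sign. What remains is an admissible flow with the same $H$ and with $j=0$. There are at most $2H\,3^{k-1}$ possible paths of length $k$, and $k\ge M$. Summing $y^{k/2}$ over each path and letting $M\to\infty$, we obtain for $y<1/9$

$$\log(2^Q\lambda_{N,Q})\le\log(4^H\lambda_{3H,2H})+\frac j2\log y+\frac{|j|}2\log(9y).\tag{12}$$

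For $H=0$ we have $2^N\lambda_{N,N}=2y^N$, so the bound holds with its first term omitted.

Since $3H=N-j$ and $3Q=2N+j$,

$$\nu Q+\log\lambda_{N,Q}\le N\Big(\frac{2\mu}3+s_0\Big)+j\Big(\frac\mu3-s_0+\frac12\log y\Big)+\frac{|j|}2\log(9y)+o(N).$$

On the interval (9), the terms containing $j$ have a nonpositive sum. The bound is attained at $j=0$, so $p=2\mu/3+s_0$. This proves (D).

## III. Bound states and the first-order transition

Let $y>3/2$. The two-wall bound state of Ref. [4] is $\phi(d)\propto(2y-2)^{-d}$, with eigenvalue

$$e^\sigma=\frac12\Big(y+\frac1{4(y-1)}\Big),\qquad1-e^{-\sigma}=\Big(\frac{2y-3}{2y-1}\Big)^2.\tag{13}$$

Inserting it in Eq. (11) gives $\lambda_{Q+Q'}\ge e^\sigma\lambda_Q\lambda_{Q'}$. Since also $\lambda_Q\le y^Q$, there is a finite limit

$$-\nu_0:=\lim_{Q\to\infty}\frac{\log\lambda_Q}Q=\sup_Q\frac{\log\lambda_Q+\sigma}Q.\tag{14}$$

By Eq. (10), $p=0$ for $\nu\le\nu_0$.

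The three-wall state $\phi\otimes\phi$ has Rayleigh quotient $e^{2\sigma}$. It is not an eigenvector, because $K_3$ multiplies it by $e^\sigma$ wherever both gaps exceed 1. Hence $\lambda_3>e^{2\sigma}$ and $\nu_0<-\sigma$. This is the first inequality in Eq. (4).

Binding alone does not imply a jump in density, since finite bunches of walls could form a dilute gas. To exclude this we bound the gaps uniformly in $Q$, by an argument of Agmon type [11].

Let $\psi\ge0$ be a normalized eigenvector belonging to $\lambda=\lambda_Q(L)$. Take $L$ so large that

$$\lambda\ge\lambda_Q/2,\qquad1-e^{-\sigma}\lambda_Q/\lambda\ge(1-e^{-\sigma})/2 .$$

Let $\mathbb E$ denote the average over moves with probability $2^{-Q}w\,\psi(d)\psi(d')/\lambda$. For any function $g$ of the gaps, $\|g\psi\|^2=\mathbb Eg^2$ and

$$(g\psi,K_Q\,g\psi)=\lambda\Big[\mathbb Eg^2-\tfrac12\mathbb E\big(g(d')-g(d)\big)^2\Big].\tag{15}$$

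First take $g=d_i-1$. The state $g\psi$ vanishes when walls $i$ and $i+1$ touch, so this gap carries the factor 1 in every contributing move. Applying the Cauchy–Schwarz inequality to the sum over $d_i$ bounds the left side of Eq. (15) by

$$\|K_i\otimes K_{Q-i}\|\,\|g\psi\|^2=\lambda_i\lambda_{Q-i}\,\mathbb Eg^2\le e^{-\sigma}\lambda_Q\,\mathbb Eg^2 .$$

Since $g$ changes by at most 1 in a move, it follows that $\mathbb Eg^2\le(1-e^{-\sigma})^{-1}$. Therefore

$$(\mathbb Ed_i^2)^{1/2}\le\bar d:=\frac{4y-4}{2y-3}.\tag{16}$$

Next suppose that $\mathbb ED\le Qd_*$ for all large $Q$. For $\eta>0$, take $g=(1-D/L_1)_+$ with $L_1=(1+\eta)Qd_*$. Then $\mathbb Eg\ge\eta/(1+\eta)$, while $g$ changes by at most $1/L_1$ in a move. Equation (15) gives $\lambda_Q(L_1)\ge\lambda[1-O(Q^{-2})]$.

Use Eq. (10) with $N=\lceil L_1\rceil+2$, and let $Q\to\infty$ and then $\eta\to0$. We find $p\ge(\nu-\nu_0)/d_*$, and hence $q_0\ge1/d_*$. By Eq. (16) we may take $d_*=\bar d$, which completes the proof of (B).

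## IV. Block analysis of the transfer matrix

We first assume $1\le y\le2$. The row sum $W(d)=2^{-Q}\sum_\xi w$ factorizes over maximal runs of adjacent walls. In a run of $k$ walls, all left steps must precede all right steps, so the run contributes

$$W_k=2^{-k}y^{k-2}(2y+k-1).$$

We have $W_1=1$ and $W_2=1+\delta/2$. The ratio $W_{k+1}/W_k$ decreases with $k$, and $W_3/W_2^2=1-(2y+1)^{-2}\le24/25$. Consequently,

$$W\le(1+\delta/2)^{\#\{i:\,d_i=1\}}\,(24/25)^{\#\{i:\,d_i=d_{i+1}=1\}}.\tag{17}$$

The full ring, where $W=2(y/2)^N$, also obeys this bound for $N\ge4$. Thus at $\delta=0$ pairs of walls are neutral, whereas triples repel. Equation (17) and monotonicity in $y$ give $p=0$ for $y\le3/2$ and $\nu\le0$.

To go further we divide the system into small parts, as Lieb and Yngvason did for the Bose gas [12]. Here the partitions are domain walls themselves, so that each part contains a fixed number of walls.

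Put $\bar n=n+1$ and mark every $\bar n$th wall. This produces $\lfloor Q/\bar n\rfloor$ blocks, each with $n$ inner walls and $\bar n$ gaps. At most $n$ gaps are left over.

In the coordinates $z_i=x_i-i$, adjacent walls coincide. For a given move, translate the smallest interval containing the two marked segments of a block to $[0,\ell]$. Then $\ell\in\{\frac12,1,\frac32,\dots\}$, and the lengths of all blocks add up to at most $N$.

The inner walls move on a connected graph $\mathcal G_\ell$. Its vertices are the points $0\le z_1\le\dots\le z_n\le\ell$ of $\mathbb Z^n\cup(\mathbb Z+\frac12)^n$. Its edges change every coordinate by $\pm\frac12$. Let $w(z,z')\ge1$ be the product of the $\bar n$ gap factors along an edge, and put $r(z)=\sum_{z'}w(z,z')$.

Let $k(z)$ count the unit gaps in the block. The two outer gaps are counted when $z_1\le\frac12$ and when $z_n\ge\ell-\frac12$, respectively. Let $S=\{k\ge1\}$, let $T$ be the set where three inner coordinates coincide, and define

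$$v(z)=(1+\delta/2)^{k(z)}(24/25)^{1_T(z)} .$$

We denote the Perron eigenvalue of the matrix $v(z)w(z,z')/r(z)$ by $e^{-E(\ell)}$, and its positive right eigenvector by $\varphi_\ell$.

To each move of the whole system assign $h=\prod_B\varphi_{\ell_B}(z_B')/\varphi_{\ell_B}(z_B)$, where $B$ runs over the blocks. Reversal preserves the intervals and inverts $h$. The inequality $2\psi(d)\psi(d')\le h\psi(d)^2+h^{-1}\psi(d')^2$ therefore gives the Schur bound

$$\lambda_{N,Q}\le\max_d\,2^{-Q}\sum_\xi wh .$$

Given $d$, choose $\xi$ with probability $2^{-Q}w/W$. Once the marked steps are fixed, the blocks move independently with probabilities $w/r$. The conditional mean of $h$ is thus $\prod_Be^{-E(\ell_B)}/v(z_B)$. Equation (17) gives $W\le(5/4)^n\prod_Bv(z_B)$, and hence

$$\log\lambda_{N,Q}\le n-\min_{\sum\ell_B\le N}\sum_BE(\ell_B).\tag{18}$$

For any $P\ge0$ we conclude that

$$E(\ell)+P\ell\ge\bar n\nu\ \text{ for all }\ell\quad\Longrightarrow\quad p\le P.\tag{19}$$

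We estimate $E(\ell)$ by comparison with $n$ independent simple random walks on the path $\{0,\frac12,\dots,\ell\}$. Their positions are either all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. Let $\mathsf P$ be their transition matrix, $\langle\cdot\rangle$ their stationary average, and $\mathcal D(f)=\langle f(1-\mathsf P)f\rangle$ their Dirichlet form.

Sorting the coordinates maps the graph of these walks onto $\mathcal G_\ell$, and each edge has at most $n!$ preimages. Let $r_0(z)$ be the total degree of the preimages of $z$, divided by $n!$. Then $r_0\le r$. Put $m=r/(r_0v)$, which equals 1 outside $S$. The variational principle reads

$$1-e^{-E}=\min_f\frac{\sum_{\rm edges}w\,[f(z)-f(z')]^2+\sum_zr(v^{-1}-1)f^2}{\sum_zrv^{-1}f^2}.$$

Extend all functions and sets symmetrically. Using $w\ge1$ and $E\ge1-e^{-E}$, we obtain

$$E(\ell)\ge\min_{f\ \rm symmetric}\frac{\mathcal D(f)+\mathcal V(f)}{\langle mf^2\rangle},\qquad\mathcal V(f)=\langle m(1-v)f^2\rangle.\tag{20}$$

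Now let $1\le y<3/2$. Then $m\ge1$ and $\mathcal V\ge\frac12|\delta|\langle m1_Sf^2\rangle$. Let $u(z)$ be the expected value of $f$ at the first visit to $S$, starting from $z$. The function $f_0=f-u$ vanishes on $S$. Since $u$ is harmonic outside $S$, we have $\mathcal D(f)=\mathcal D(f_0)+\mathcal D(u)$.

Multiplying $f_0$ by the sign of the sorting permutation leaves its Dirichlet form unchanged, because a step between points outside $S$ preserves the order. One walk killed at $0$ and $\ell$, viewed as a map from integer to half-integer sites, has singular values $\cos(\pi j/2\ell)$ with $1\le j<\ell$. Antisymmetry therefore gives

$$\langle f_0^2\rangle\le\Big[1-\prod_{j=1}^n\cos\frac{\pi j}{2\ell}\Big]^{-1}\mathcal D(f)\le\Big[1+\frac{24\ell^2}{\pi^2n^3}\Big]\mathcal D(f).$$

Here we used $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$. If $\ell\le n$, then $f_0=0$ and the final bound is trivial.

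To bound $u$, start the walks in equilibrium. By reversibility, the probability of first entering $S$ at $z$ is the stationary weight of $z$ times the mean return time from $z$ to $S$.

This return time is at most $2\ell+1$. Indeed, if the first step leaves $S$, then either a pair is at distance 1, or a walk is at distance $\frac12$ from $\{\frac12,\ell-\frac12\}$. Until the return, that distance is a martingale in $[0,\ell]$, with variance $\frac12$ or $\frac14$ per step, respectively. Optional stopping bounds the remaining mean time by $2\ell$. Jensen's inequality now gives $\langle u^2\rangle\le(2\ell+1)\langle1_Sf^2\rangle$.

We combine the two bounds by the Cauchy–Schwarz inequality and add $\langle m1_Sf^2\rangle\le2\mathcal V/|\delta|$. The result is

$$\langle mf^2\rangle\le\Big[1+\frac{24\ell^2}{\pi^2n^3}+\frac{4(\ell+1)}{|\delta|}\Big](\mathcal D+\mathcal V).$$

Since $1+4(\ell+1)/|\delta|\le13\ell/|\delta|$, it follows for all $n$ and $\ell$ that

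$$E(\ell)\ge\frac{\pi^2n^3}{24\,(\ell+3n^3/|\delta|)^2}.\tag{21}$$

Put $P=(4\sqrt2/3\pi)\nu_1^{3/2}$. Minimizing over $\ell$ gives $E+P\ell\ge n\nu_1-3Pn^3/|\delta|$. Choose $n=\lceil(\delta^2/\nu)^{1/6}\rceil$ and $\nu_1=\nu(1+C/n)$, with $C$ a large absolute constant. The condition in Eq. (19) then holds when $\nu/\delta^2$ is small. This proves the upper bound in Eq. (3) for $1\le y<3/2$.

The remaining bounds follow from the free-fermion solution at $y=1$ [1,3],

$$\lambda_{N,Q}=\prod_{j=1}^Q\cos\frac{\pi(2j-Q-1)}{2N}.$$

At density $q$, this gives $N^{-1}\log\lambda_{N,Q}\to-\pi^2q^3/24+O(q^5)$. Monotonicity in $y$ yields the upper bound for $y<1$.

For the lower bound, keep only the configurations in which all gaps are at least 2, and subtract 1 from each gap. This shows that $\lambda_{N,Q}(y)\ge\lambda_{N-Q,Q}(1)$ for every $y$. Taking $q=\sqrt{8\nu}/\pi$ gives $p\ge(4\sqrt2/3\pi)\nu^{3/2}-O(\nu^2)$, and (A) is proved.

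## V. The tricritical region

We first establish the following bound. For every small $\eta>0$ there are $n$, $\ell_0$ and $C$ such that, for all sufficiently small $\delta\ge0$,

$$E(\ell)\ge(1-\eta)\frac{\kappa\bar n^3}{\ell^2\log\ell}-(1+\eta)\frac{\delta\bar n^2}{2\ell}-C\delta^2\qquad(\ell\ge\ell_0),\tag{22}$$

and $E(\ell)\ge1/C$ for $\ell<\ell_0$.

The assertion for $\ell<\ell_0$ follows by continuity in $\delta$. It concerns finitely many graphs, and at $\delta=0$ each has $E>0$, because $v\le1$ with strict inequality on $T$.

For large $\ell$ we use three estimates derived in the Appendix. Fix $n\ge3$, and let constants $C$ depend on $n$ and $\eta$. Write $g=f-\langle f\rangle$ and $\mathcal B=\mathcal D(f)+\frac1{50}\langle1_Tf^2\rangle$. Uniformly in $f$,

$$\langle g^2\rangle\le C\ell^2\mathcal D,\tag{23}$$

$$\langle1_Sg^2\rangle\le C\big(s\mathcal D+s^{-1}\langle g^2\rangle\big)\quad\text{for all }s\ge1,\tag{24}$$

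$$\langle f\rangle^2\le(1+o(1))\,\frac{\ell^2\log\ell}{\kappa\,n(n-1)(n-2)}\,\mathcal B\qquad(\ell\to\infty).\tag{25}$$

The potential in Eq. (20) is $m(1-v)=(r/r_0)(v^{-1}-1)$. For small $\delta$ it is at least $1/50$ on $T$. If the only unit gap is an inner one, then $r/r_0=2(1+\delta/2)$ and the potential equals $-\delta$. If the only unit gap is an outer one, then $r/r_0\le y\le2$ and the potential is at least $-\delta$. Thus

$$\mathcal D+\mathcal V\ge\mathcal B-\delta\langle Af^2\rangle,\qquad A=1_S+C\,1_{\{k\ge2\}} .$$

A given pair coincides with probability at most $1/\ell$. A given walk is within $\frac12$ of an end with probability $3/(2\ell)$. For large $\ell$, therefore,

$$\langle A\rangle\le\frac{n^2+2n}{2\ell}+O(\ell^{-2})\le\frac{\bar n^2}{2\ell}.$$

Use $f^2\le(1+\eta)\langle f\rangle^2+(1+\eta^{-1})g^2$, and apply Eq. (24) with $s$ a small multiple of $1/\delta$. This gives

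$$\mathcal D+\mathcal V\ge(1-\eta)\mathcal B-(1+\eta)\frac{\delta\bar n^2}{2\ell}\langle f\rangle^2-C\delta^2\langle f^2\rangle .$$

The function $m$ is bounded above and below by positive constants, and it equals 1 outside $S$. Hence $\langle m^{\pm1}\rangle=1+O(1/\ell)$, and

$$\langle f^2\rangle\le C\langle mf^2\rangle,\qquad\langle f\rangle^2\le\langle m^{-1}\rangle\langle mf^2\rangle,\qquad\langle mf^2\rangle\le(1+\eta)\langle m\rangle\langle f\rangle^2+C\langle g^2\rangle .$$

The first two inequalities bound the negative terms by multiples of $\langle mf^2\rangle$. The third, together with Eqs. (23) and (25), bounds $\mathcal B$ from below by such a multiple. Choosing $n$ so that $n(n-1)(n-2)\ge(1-\eta)\bar n^3$, and renaming $\eta$, proves Eq. (22).

Now adopt the scaling (5) and write $\ell=\bar n/(\epsilon\rho)$. For $\rho\ge1/\Lambda$ we have $\log\ell\le(1+o(1))\Lambda$, while for smaller $\rho$ we have $\rho^2=o(1)$. Thus, for small $\epsilon$ and all $\ell\ge\ell_0$,

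$$\frac{E(\ell)}{\bar n}\ge\frac{\epsilon^2}\Lambda\Big[(1-2\eta)\kappa\rho^2-(1+\eta)\frac b2\rho-\eta\Big].\tag{26}$$

The condition in Eq. (19) is therefore satisfied by

$$P=\frac{\epsilon^3}\Lambda\max_{\rho\ge0}\Big[(a+\eta)\rho+(1+\eta)\frac b2\rho^2-(1-2\eta)\kappa\rho^3\Big].$$

Letting $\eta\to0$ gives the upper bound in Eq. (6). If $a<a_0$ and $\eta$ is small, then $P=0$, so the pressure vanishes exactly.

For the lower bound we use a trial state with logarithmic correlations, as in the two-dimensional Bose gas [12]. Fix $\rho>0$, and now put $n=\lfloor\Lambda^{2/3}\rfloor$ and $\ell=\lfloor n/(\epsilon\rho)\rfloor$. Confine successive groups of $n$ walls to fixed strips $0\le z_i\le\ell$, repeated with period $\ell+n+1$. Walls in different strips are then never adjacent.

For a triple $\tau=\{i,j,k\}$, let $R_\tau$ be the Euclidean distance of $z$ from the subspace $z_i=z_j=z_k$. In each strip take

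$$F(z)=\prod_i\chi(z_i/\ell)\prod_\tau\vartheta\Big(\frac{\log R_\tau}{\log\ell}\Big).\tag{27}$$

Here $\chi\in C_c^\infty(0,1)$ satisfies $\int\chi^2=1$ and $\chi^2\le1+\eta$. The function $\vartheta$ is smooth and nondecreasing. It vanishes below $\eta$, equals 1 above $1-\eta$, and satisfies $\int\vartheta'^2\le1+3\eta$.

The largest normalized eigenvalue of a strip is at least $1-\widetilde E$, where

$$\widetilde E=\frac{\sum_{\rm edges}2^{-n}w\,[F(z)-F(z')]^2+\sum_z(1-W)F^2}{\sum_zF^2}.\tag{28}$$

The sums run over ordered configurations of $n$ walls on the line, with integer or half-integer coordinates. The Appendix shows that

$$\widetilde E\le(1+O(\eta))\frac{\kappa n^3}{\ell^2\log\ell}-(1-o(1))\frac{\delta n^2}{2\ell}+\frac{C_\eta n}{\ell^2}.\tag{29}$$

The last term is negligible, since $n^2\gg\log\ell\sim\Lambda$. We insert this bound in

$$p\ge\frac{n\nu+\log(1-\widetilde E)}{\ell+n+1}$$

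and let $\epsilon\to0$ and then $\eta\to0$. This gives the lower bound in Eq. (6). Equations (7) and (8) follow.

It remains to show that $q_0/\delta\to\infty$. Return to a fixed $n$ as in Eq. (22), and call a block *long* if $\ell>4\bar n\delta/|\nu_0|$. Put $t=\bar n|\nu_0|/2$. For small $\delta$, Eqs. (8), (22) and (26) give $E\ge-t$ for long blocks, and $E\ge-(1+O(\eta))\bar n|\nu_0|$ for all blocks.

Multiply the weight of each move by $e^{t\mathcal N}$, where $\mathcal N$ is the number of long blocks. The proof of Eq. (18) still applies, with $E$ lowered by $t$ on long blocks. Use the state $\psi$ of Sec. III, placed on a sufficiently large ring, as a trial state. Jensen's inequality gives

$$\log\lambda_Q(L)+t\,\mathbb E\mathcal N\le n+(1+O(\eta))Q|\nu_0| .$$

By Eq. (14), the expected fraction of gaps lying in long blocks is $O(\eta)$ as $Q\to\infty$. The Cauchy–Schwarz inequality and Eq. (16) then yield

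$$\limsup_{Q\to\infty}\frac{\mathbb ED}Q\le1+\frac{4\delta}{|\nu_0|}+O(\sqrt\eta)\,\bar d .$$

As shown in Sec. III, the right side is an upper bound on $1/q_0$. Since $\delta\bar d$ is bounded and $\delta^2/|\nu_0|\to0$, we have $\limsup_{\delta\downarrow0}\delta/q_0=O(\sqrt\eta)$. Letting $\eta\to0$ completes the proof of (C).

## VI. Summary and discussion

We have determined the order of the transition out of the $q=0$ phase for every contact weight. The PT law holds if and only if $y<3/2$. At $y=3/2$ the pair attraction exactly cancels the entropic repulsion. The remaining repulsion of triples produces the logarithm in Eq. (7).

For $y>3/2$ the density jumps, and the two-domain-wall approximation of Ref. [4] is a strict upper bound on $\mu_0$. Near the tricritical point that approximation gives $\nu_0\approx-\delta^2$ and $q_0\approx4\delta$. Both magnitudes are too small by diverging factors.

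Several questions remain open. We proved that $\delta\ll q_0\le(1+o(1))q_*$, and that the density reaches $(1+o(1))q_*$ within a window of vanishing relative width. We have not proved that this entire rise is a single jump. For repulsive walls, we established the $q=2/3$ phase only for $y<1/9$. Its endpoint $y_c\approx0.252$ and the Kosterlitz–Thouless character of that transition still rest on the numerical evidence of Ref. [4]. Finally, our results concern thermodynamic quantities and do not establish Gaussian correlations in the IC phase.

## Appendix

We first derive Eqs. (23)–(25), with $n$ fixed. The spectral gap of $\mathsf P$ is $1-\cos(\pi/2\ell)$, which gives Eq. (23). We also use the standard bound

$$\beta_t=C\big[(t+1)^{-1/2}+\ell^{-1}\big]$$

on the $t$-step transition probabilities of one reflected walk.

Let $\mathsf G=(1-\theta\mathsf P)^{-1}=\sum_t\theta^t\mathsf P^t$. Take $\theta=1-s^{-2}$ with $1\le s\le\ell$. The self-adjoint matrix $1_S\mathsf G1_S$ has nonnegative entries, and its row sums are at most $C\sum_t\theta^t\beta_t\le Cs$. Hence $1_S\le Cs(1-\theta\mathsf P)$ as quadratic forms, which gives Eq. (24). The case $s>\ell$ follows from the case $s=\ell$ and Eq. (23).

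For Eq. (25), take $\theta=1-\zeta/\ell^2$ with a fixed small $\zeta>0$. By Eq. (23), $\langle g\mathsf G^{-1}g\rangle\le(1+C\zeta)\mathcal D$. Let $1_\tau$ indicate that the three walks in $\tau$ coincide, and put $U=\sum_\tau1_\tau$. Then $\langle U\rangle\sim\binom n3\ell^{-2}$. We claim that

$$\langle U\mathsf GU\rangle\le(1+o(1))\,\langle U\rangle\,\frac{\log\ell}{6\kappa}.\tag{A1}$$

Condition on the walks in $\tau$ coinciding at time 0. Any other triple contains a walk outside $\tau$. Given the parity of the positions, this walk is stationary and independent of the others. That triple therefore meets at time $t$ with probability at most $\beta_t/\ell$. The sum of this bound with weights $\theta^t$ is $O(1)$.

The triple $\tau$ itself meets again with probability at most $\beta_t^2$. Times beyond $t_1=\ell^2/\log^4\ell$ thus contribute $O(\log\log\ell)$. Starting points within $\ell/\log\ell$ of an end have probability $O(1/\log\ell)$ and contribute $O(1)$.

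From any other starting point, the probability of reaching an end by time $t_1$ is $O(e^{-2\log^2\ell})$, by Hoeffding's maximal inequality. We may therefore use the meeting probability on the infinite line,

$$\sum_j\Big[2^{-t}\binom tj\Big]^3\sim\frac2{\sqrt3\,\pi t},$$

which follows from the local central limit theorem. Its sum up to $t_1$ is asymptotic to $4\log\ell/(\sqrt3\pi)=\log\ell/(6\kappa)$. This proves Eq. (A1).

Since $\langle U\rangle\langle f\rangle=\langle Uf\rangle-\langle Ug\rangle$, we have

$$\langle U\rangle|\langle f\rangle|\le C\big[\langle U\rangle\langle1_Tf^2\rangle\big]^{1/2}+\big[(1+C\zeta)\langle U\mathsf GU\rangle\,\mathcal D\big]^{1/2}.$$

We apply the Cauchy–Schwarz inequality once more, insert Eq. (A1), and let $\zeta\to0$ after $\ell\to\infty$. The result is Eq. (25).

We now derive Eq. (29). Here $n\sim(\log\ell)^{2/3}$, so every factor $C^n$ is $\ell^{o(1)}$. Write $X\lesssim Y$ for $X\le\ell^{o(1)}Y$, and set

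$$J_k=\sum_\tau\max(R_\tau,\ell^\eta)^{-k}.$$

Then $|\nabla F|\lesssim J_1$ and $|\nabla^2F|\lesssim J_2$.

The lattice points where two coordinates coincide, or where some $R_\tau<\ell^{1-\eta}$, make up a fraction $\lesssim\ell^{-\eta}$ of the cube $[0,\ell]^n$. The denominator of Eq. (28) is therefore $(1+o(1))\,2\ell^n/n!$.

No three coordinates coincide on the support of $F$, so $W\ge1$ there. Points with exactly one coinciding pair have $W=1+\delta/2$, and each has $n!/2$ distinct permutations. Within a hyperplane $z_i=z_j$, the points where some $R_\tau<\ell^{1-\eta}$ or another pair coincides again make up a fraction $\lesssim\ell^{-\eta}$. The potential term of Eq. (28) is thus at most

$$-(1-o(1))\,\frac\delta\ell\binom n2\int\chi^4,\qquad\text{with }\int\chi^4\ge1 .$$

In the kinetic term, sum over the integer endpoint of each edge. Endpoints with a coinciding pair contribute $\lesssim\ell^{-2-\eta}$ to $\widetilde E$, as one sees by summing $J_2$ over the hyperplanes $z_i=z_j$.

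At all other endpoints $w=1$, and the steps are independent with variance $\frac14$. Replacing differences by derivatives and sums by integrals produces an error bounded, up to a factor $\ell^{o(1)}$, by the cube average of $J_3$. This is again $\lesssim\ell^{-2-\eta}$. The kinetic term is therefore at most

$$\frac{1+o(1)}{8\ell^n}\int|\nabla F|^2\,dz+\ell^{-2-\eta+o(1)}.$$

Expand $|\nabla F|^2$ by the product rule. The gradient of the factor belonging to $\tau$ is $O(1/R_\tau)$ and is supported on $\ell^\eta\le R_\tau\le\ell^{1-\eta}$. Its cross term with a derivative of $\chi$ has cube average $\lesssim\ell^{-2-\eta}$.

The same bound holds for the cross term of two different triples. To see this, use $2/(R_\tau R_{\tau'})\le R_\tau^{-2}+R_{\tau'}^{-2}$. In each resulting term, the other triple confines one additional coordinate to a range $O(\ell^{1-\eta})$.

The squared derivatives of $\chi$ contribute at most $n\ell^{-2}\int\chi'^2$ to the cube average. For the squared term of one triple, bound two of its three factors $\chi^2$ by $1+\eta$. In polar coordinates transverse to $z_i=z_j=z_k$, the area element $d(z_j-z_i)\,d(z_k-z_i)$ becomes $2\sqrt3\pi R\,dR$. Each triple thus contributes at most

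$$\frac{2\sqrt3\,\pi\,(1+\eta)^2}{\ell^2\log\ell}\int\vartheta'^2 .$$

Since $\frac18\binom n3\,2\sqrt3\pi\le\kappa n^3$, Eq. (29) follows.
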